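# Isospectral deformations of spheres and of $S^3\times S^3$ via Clifford systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two-parameter families of isospectral, pairwise nonisometric metrics on $S^7$ and $B^8$, and families with $(\frac12-o(1))n^2$ parameters on $S^n$ and $B^{n+1}$. This doubles the number of parameters known before. We also obtain two-parameter families on $S^3\times S^3$, which lowers from seven to six the smallest dimension in which a closed simply connected manifold is known to admit an isospectral deformation. All these metrics can be taken to be standard outside a set of arbitrarily small volume. Finally, we prove that dimension seven for spheres, and dimension six for closed simply connected manifolds, are optimal for the method used.

## Introduction

An isospectral deformation is a continuous family of Riemannian metrics, not all isometric, whose Laplacians on functions have the same eigenvalues. The first examples, due to Gordon and Wilson [GW1], lived on solvmanifolds. The first simply connected closed examples were found by Schueth [Sch1], in dimensions ten and higher. On spheres and balls, Szabó [Sz] constructed isospectral pairs, and deformations have come from two constructions.

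- Gordon [Go2] obtained deformations on $S^n$ and $B^{n+1}$ for $n\ge8$ from the isospectral pencils in $\mathfrak{so}(m)$, $m=n-3$, of [GW2]. Her lower bound for the number of parameters is $m(m-1)/2-\lfloor m/2\rfloor(\lfloor m/2\rfloor+2)$, which is asymptotic to $n^2/4$.
- Schueth [Sch2] used pencils in $\mathfrak{su}(m)$ to obtain one-parameter families on $S^7$ and $B^8$. In the same paper she found isospectral pairs on $S^5$ and $B^6$, and showed that her metrics can be made standard outside a set of small volume.

To our knowledge, no larger families on spheres have been published, and $S^7$ has remained the closed simply connected example of lowest dimension. We improve the deformation theorem of [Sch2] in both respects and retain its conclusion about small volume.

By a *$d$-parameter deformation* we mean a smooth family of isospectral, pairwise nonisometric metrics indexed by an open ball in $\mathbb R^d$. On a manifold with boundary we require both Dirichlet and Neumann isospectrality.

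**Theorem A.** *Let $n\ge7$, $k=\lfloor (n-3)/2\rfloor$ and $\varepsilon>0$. Then $S^n$ and $B^{n+1}$ carry $d$-parameter deformations with*
$$d\ \ge\ \max\{\,k(k-1),\ \tfrac12n^2-11n^{4/3}\,\}.$$
*In particular, $S^7$ and $B^8$ carry two-parameter deformations. The metrics have the standard volume element, agree with the standard metric outside a set of volume less than $\varepsilon$, and can be chosen arbitrarily $C^\infty$-close to it.*

**Theorem B.** *The manifold $S^3\times S^3$ carries two-parameter deformations with the same three properties relative to the standard product metric. It also carries a one-parameter deformation by real analytic metrics, no two of which are locally isometric.*

Isospectrality will follow from the torus action method, in the form given in [Sch2, Theorem 1.6] and recalled as Theorem 1.2 below. What is new is the input. We use the vector representation of $\mathrm O(m)$ in place of an adjoint representation, and our parameter is a Clifford system on $\mathbb R^m$. Clifford systems already occur in the Heisenberg type examples of [Go1] and [Sz], where conjugate systems give isometric metrics. Here the system is coupled to a fixed curve in $\mathbb R^m$, so that its whole conjugacy class yields parameters.

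One would most like to know whether spheres of dimension less than seven admit isospectral deformations. We do not settle this question. We do prove that the present method cannot produce any, whatever background metric and torus action are used.

**Theorem C.** *Let $M$ be a closed simply connected manifold of dimension at most five, the sphere $S^6$, or a ball of dimension at most seven. Then every continuous family of metrics on $M$ obtained from Theorem 1.2 consists of mutually isometric metrics.*

Section 1 contains the isospectrality argument and Section 2 a criterion for nonisometry. The examples are given in Section 3 and distinguished in Section 4. Section 5 contains the precise statement and proof of Theorem C. Its algebraic part comes from the work of Losik, Michor and Popov [LMP] and of Kraft and Wallach [KW] on polarizations of invariants.

## §1 Isospectrality via Clifford systems

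**1.1 Notation and Remarks.** Let the torus $T=\mathbb R^r/(2\pi\mathbb Z)^r$ act effectively by isometries on a compact connected Riemannian manifold $(M,g_0)$, possibly with boundary. Let $Z_1,\dots,Z_r$ be the generating vector fields, and let $\hat M$ be the connected open dense set on which $T$ acts freely.

(i) A differential form is *basic* if it is $T$-invariant and its contraction with each $Z_a$ vanishes. An $r$-tuple $\lambda=(\lambda^1,\dots,\lambda^r)$ of smooth basic $1$-forms is called *admissible*. For $\mu\in\mathbb R^r$ we write $\lambda(\mu)=\sum_a\mu_a\lambda^a$.

(ii) For admissible $\lambda$, put
$$g_\lambda(X,Y)=g_0\Bigl(X+\sum_a\lambda^a(X)Z_a,\ Y+\sum_a\lambda^a(Y)Z_a\Bigr).$$
This metric is $T$-invariant. It has the same volume element as $g_0$, the same restriction to the orbits, and the same quotient metric on $\hat M/T$. If $\omega_0$ is the connection form of $g_0$ on the principal bundle $\hat M$, then that of $g_\lambda$ is $\omega_0+\lambda$.

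**1.2 Theorem** ([Sch2, Theorem 1.6], based on [Go2]). *Let $\lambda,\lambda'$ be admissible, and suppose that*

$(*)$ *for each $\mu\in\mathbb Z^r$, some $T$-equivariant isometry $F_\mu$ of $(M,g_0)$ satisfies $F_\mu^*\lambda'(\mu)=\lambda(\mu)$.*

*Then $g_\lambda$ and $g_{\lambda'}$ are isospectral.*

*Proof.* We include the short argument. The Sobolev space $H^{1,2}(M;\mathbb C)$ is the sum of the weight spaces $\mathcal H_\mu=\{u: Z_au=i\mu_au \text{ for all } a\}$. This sum is orthogonal for the $L^2$-product and for the Dirichlet forms of both metrics. For $u\in\mathcal H_\mu$ we have
$$|du|_{g_\lambda}=|du-iu\,\lambda(\mu)|_{g_0}.$$
Hence $\bigoplus_\mu F_\mu^*$ is $L^2$-unitary and carries the Dirichlet form of $g_{\lambda'}$ to that of $g_\lambda$. It also preserves vanishing on the boundary. $\square$

**1.3 Definition.** A *Clifford system* of length $r$ on $\mathbb R^m$ is a tuple $J=(J_1,\dots,J_r)$ in which $J_1=\mathrm{Id}$ and $J_2,\dots,J_r$ are pairwise anticommuting orthogonal complex structures. We denote the set of these by $\mathcal C(r,m)$. The group $\mathrm O(m)$ acts on it by conjugation. Writing $J(\mu)=\sum_a\mu_aJ_a$, we have
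$$J(\mu)^{\mathsf T}J(\mu)=|\mu|^2\,\mathrm{Id}.\tag{1}$$

**1.4 Proposition.** *Suppose that $\mathrm O(m)$ acts on $(M,g_0)$ by isometries commuting with $T$. Let $p:M\to\mathbb R^m$ be a smooth $T$-invariant, $\mathrm O(m)$-equivariant map. Let $\beta$ be an $\mathbb R^m$-valued $1$-form whose components are basic and $\mathrm O(m)$-invariant. For $J\in\mathcal C(r,m)$ put*
$$\lambda_J^a=\langle J_ap,\beta\rangle,\qquad a=1,\dots,r.$$
*Then the metrics $g_{\lambda_J}$, $J\in\mathcal C(r,m)$, are all isospectral.*

*Proof.* Each $\lambda_J$ is admissible. Let $J,J'\in\mathcal C(r,m)$ and $\mu\neq0$. By (1), the matrix $F_\mu=J'(\mu)^{-1}J(\mu)$ is orthogonal. Acting on $M$, it satisfies
$$F_\mu^*\lambda_{J'}(\mu)=\langle J'(\mu)F_\mu p,\beta\rangle=\lambda_J(\mu).$$
With $F_0=\mathrm{Id}$, this gives $(*)$. $\square$

## §2 A criterion for nonisometry

Like [Sch2, §2], we reduce the isometry problem to a comparison of curvature forms. We use the region where the metrics are standard, and therefore need no genericity assumption.

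**2.1 Notation and Remarks.** Let $l,r\ge2$ and $E=\mathbb R^l\oplus\mathbb C^r$, with points $(x,z)$. Put $s_a=|z_a|^2$. The torus $T$ rotates the coordinates $z_a$, and $\mathrm O(l)$ acts on $x$. In Sections 2–4, $(M,g_0)$ is one of the following submanifolds of $E$, with the induced metric:

- (S) the unit sphere;
- (B) the closed unit ball;
- (P) the product $\{|x|=|z|=1\}=S^3\times S^3$, where $l=4$ and $r=2$.

(i) In cases (S) and (B), choose $0<c_1<\dots<c_r$ with $c_r/2<(1-\sum c_a)/(l+2)$. For small $\delta>0$, put
$$D=\{(x,z)\in M: |s_a-c_a|\le\delta\text{ for all }a\},\qquad U=M\setminus D.$$
The map $s=(s_1,\dots,s_r)$ sends $M$ onto a simplex, with connected fibres. The complement of an interior cube in this simplex is connected, so $U$ is connected.

In case (P), put $D=\{|s_1-\frac14|\le\delta\}$ and $U=\{s_1>\frac14+\delta\}$.

In each case $\operatorname{vol}D\to0$ as $\delta\to0$. For small $\delta$, the set $U$ is the unique component of $M\setminus D$ of largest volume, and the functions $s_a$ and the form $ds_1$ have no zeros on $D$.

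(ii) For small $\delta$, the eigenspaces of the quadratic form
$$Q_U(v)=\int_U\langle v,y\rangle^2\,d\mathrm{vol}(y),\qquad v\in E,$$
are precisely $\mathbb R^l$ and the $r$ coordinate lines $\mathbb C$.

Indeed, by symmetry $Q_U$ is diagonal with respect to these summands and scalar on each. It remains to see that the scalars are distinct. In cases (S) and (B), the form $Q_U+Q_D$ is scalar on $E$. As $\delta\to0$, the scalars of $Q_D/\operatorname{vol}D$ on the coordinate lines tend to $c_a/2$. The scalar on $\mathbb R^l$ tends to $(1-\sum c_a)/l$ in case (S), and to $(1-\sum c_a)/(l+2)$ in case (B). In case (P), the three scalars of $Q_U/\operatorname{vol}U$ are respectively equal to, larger than, and smaller than $\frac14$.

We fix $\delta$ so small that all of the above holds and $\operatorname{vol}D<\varepsilon$.

(iii) Every isometry of $(U,g_0)$ is the restriction of a Euclidean motion of $E$. In case (B) this is clear. In the other two cases it extends to an isometry of $M$, because $M$ is complete, simply connected and analytic [KN, Chapter VI, §6]. The isometries of these manifolds are linear.

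**2.2 Lemma.** *For admissible $\lambda$,*
$$\operatorname{scal}(g_\lambda)=\operatorname{scal}(g_0)-\tfrac12\sum_a s_a\,|d\lambda^a|_{g_0}^2,\tag{2}$$
*where $|e^1\wedge e^2|=1$ for orthonormal covectors $e^1,e^2$.*

*Proof.* On $\hat M$ the fields $Z_a$ are orthogonal, with $|Z_a|^2=s_a$. The connection form of $g_0$ is $(d\theta_1,\dots,d\theta_r)$, where $\theta_a=\arg z_a$. Thus the curvature form of $g_\lambda$ is $d\lambda$.

Apply O'Neill's formula for the scalar curvature [Be, 9.37] to the submersion $\hat M\to\hat M/T$. The term involving the integrability tensor equals $-\frac12\sum s_a|d\lambda^a|^2$. All other terms depend only on the quotient metric and the functions $g_\lambda(Z_a,Z_b)$, and so are independent of $\lambda$. This proves (2) on $\hat M$, and hence on $M$ by continuity. $\square$

**2.3 Proposition.** *Let $\lambda,\lambda'$ be admissible and vanish outside $D$, and suppose that both $d\lambda$ and $d\lambda'$ have support equal to $D$. If $g_\lambda$ and $g_{\lambda'}$ are isometric, then there are $A\in\mathrm O(l)$ and signs $\epsilon_a$ with*
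$$A^*d\lambda'^a=\epsilon_a\,d\lambda^a,\qquad a=1,\dots,r.\tag{3}$$

*Proof.* Let $\Phi:(M,g_\lambda)\to(M,g_{\lambda'})$ be an isometry. By (2), for either metric, $D$ is the closure of the set where the scalar curvature differs from the constant $\operatorname{scal}(g_0)$. Hence $\Phi(D)=D$. Since $\Phi$ preserves volume, also $\Phi(U)=U$.

Both metrics equal $g_0$ on $U$, so $\Phi|_U$ is the restriction of a Euclidean motion. This motion fixes the barycentre $0$ of $U$ and preserves $Q_U$. By 2.1(ii) it has the form $(A,B_1,\dots,B_r)\in\mathrm O(l)\times\mathrm O(2)^r$. Put $\epsilon_a=\det B_a$.

The Killing fields $\Phi_*Z_a$ and $\epsilon_aZ_a$ of $g_{\lambda'}$ agree on $U$, and therefore everywhere. So $\Phi$ normalizes $T$ and induces an isometry of the connected manifold $\hat M/T$. On an open set this isometry agrees with the one induced by $A$, and hence the two coincide. Thus $\Phi^*$ and $A^*$ agree on basic forms.

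Finally, $\Phi$ maps horizontal vectors to horizontal vectors. Together with $\Phi_*Z_a=\epsilon_aZ_a$, this gives
$$\Phi^*(d\theta_a+\lambda'^a)=\epsilon_a(d\theta_a+\lambda^a)$$
on $\hat M$. Exterior differentiation yields (3). $\square$

## §3 Examples

### 3.1 Example: Families on spheres, balls and $S^3\times S^3$

**3.1.1 Notation.** Let $M$ and $D$ be as in 2.1, and let $1\le m\le l$. We regard $\mathbb R^m$ as the span of the first $m$ coordinate vectors of $\mathbb R^l$, and let $p$ be the orthogonal projection of $x$ to $\mathbb R^m$. Choose a smooth function $f$ of $s_1,\dots,s_r$ which is positive in the interior of $D$ and zero elsewhere. Put
$$w(t)=(1,t,\dots,t^{m-1})\in\mathbb R^m.$$
For $J\in\mathcal C(r,m)$, define
$$\lambda^a_J=f\,\langle J_ap,w(s_1)\rangle\,ds_1,\qquad g_J=g_{\lambda_J}.\tag{4}$$

The metrics $g_J$ depend smoothly on $J$. They have the standard volume element and equal $g_0$ outside $D$. Multiplying $f$ by a small constant makes all of them arbitrarily $C^\infty$-close to $g_0$.

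**3.1.2 Theorem.** *The metrics $g_J$, $J\in\mathcal C(r,m)$, are all isospectral. Moreover, $g_J$ and $g_{J'}$ are isometric if and only if $J'_a\in\{J_a,-J_a\}$ for each $a\ge2$.*

*Proof.* Isospectrality is Proposition 1.4 with $\beta=f\,w(s_1)\,ds_1$. The second assertion is proved in 4.1. $\square$

In particular, a small neighbourhood of $J$ in its $\mathrm O(m)$-orbit parametrizes pairwise nonisometric metrics.

**3.1.3 Proof of Theorem A and of the first assertion of Theorem B.** First take $r=2$, $l=n-3$ and $m=2k$. Then $\mathcal C(2,2k)$ is the space $\mathrm O(2k)/\mathrm U(k)$ of orthogonal complex structures, which has dimension $k(k-1)$.

For $k=2$ this space consists of two $2$-spheres, the left and the right multiplications of $\mathbb H$ by imaginary unit quaternions. This case applies to $S^7$, $B^8$ and $S^3\times S^3$. On each of these manifolds, the isometry classes in our family are parametrized by two copies of $\mathbb RP^2$.

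For the other bound in Theorem A we may assume $n^{2/3}>22$, since otherwise it is vacuous. Let $d_r$ be the least $m\geq 1$ for which $\mathcal C(r,m)\ne\emptyset$. By the classification of Clifford modules [LM, Chapter I, §5],
$$(d_1,\dots,d_8)=(1,2,4,4,8,8,8,8),\qquad d_{r+8}=16d_r.$$
In particular, $r\le d_r$ and $d_{r+1}\le2d_r$. We can therefore choose $r\ge2$ with $n^{1/3}\le d_r\le2n^{1/3}$. Put
$$l=n+1-2r,\qquad q=\lfloor l/d_r\rfloor,\qquad m=qd_r.$$
Then $q\le n^{2/3}$ and $0<n-6n^{1/3}\le m\le n$.

Let $J$ be the direct sum of $q$ copies of a system in $\mathcal C(r,d_r)$. That system is irreducible, so its commutant is $\mathbb R$, $\mathbb C$ or $\mathbb H$. The stabilizer of $J$ in $\mathrm O(m)$ thus has dimension at most $4q^2$. The orbit of $J$ has dimension at least
$$\tfrac12m(m-1)-4q^2\ \ge\ \tfrac12n^2-6n^{4/3}-\tfrac12n-4n^{4/3}\ \ge\ \tfrac12n^2-11n^{4/3}.\qquad\square$$

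### 3.2 Example: An analytic family on $S^3\times S^3$

**3.2.1 Notation.** In case (P), identify $\mathbb R^4$ with $\mathbb H$, and let $\sigma=\langle xi,dx\rangle$. This is a left invariant $1$-form of unit length on the first factor. For $t\in[0,\pi/2]$, put
$$u_t=i\cos t+j\sin t,\qquad \lambda_t=\bigl(\langle x,1\rangle\,\sigma,\ \langle x,u_t\rangle\,\sigma\bigr).$$
The metrics $g_{\lambda_t}$ are real analytic.

**3.2.2 Proposition.** *The metrics $g_{\lambda_t}$ are isospectral. For $t\neq t'$, no nonempty open subset of $(M,g_{\lambda_t})$ is isometric to an open subset of $(M,g_{\lambda_{t'}})$.*

*Proof.* We have $\lambda_t(\mu)=\langle x,\mu_1+\mu_2u_t\rangle\,\sigma$. For $\mu\ne0$, let $F_\mu$ be left multiplication of $x$ by the unit quaternion
$$(\mu_1+\mu_2u_{t'})(\mu_1+\mu_2u_t)^{-1}.$$
Then $F_\mu^*\lambda_{t'}(\mu)=\lambda_t(\mu)$, and Theorem 1.2 applies. The second assertion is proved in 4.2. $\square$

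This gives the remaining assertion of Theorem B.

## §4 Nonisometry of the examples

**4.1 End of the proof of Theorem 3.1.2.** Complex conjugation of $z_a$ preserves the forms (4) and reverses $Z_a$. It is therefore an isometry between the metrics of two systems which differ only in the sign of $J_a$. This proves the "if" part.

For the converse, consider any form
$$\alpha=f\,\langle x,v(s_1)\rangle\,ds_1,$$
where $v$ is a smooth curve in $\mathbb R^l$. At an interior point $(x,z)$ of $D$, let $X\in\mathbb R^l$ be orthogonal to $x$, and let $Y$ be a tangent vector with $ds_1(Y)=1$. Then $X$ is tangent to $M$ and annihilates all the $s_a$. Hence
$$d\alpha(X,Y)=f\,\langle X,v(s_1)\rangle.\tag{5}$$
Taking $v=w$, we see that $d\lambda_J^1$ is nonzero on a dense subset of $D$, for every $J$. So Proposition 2.3 applies.

Suppose that $g_J$ and $g_{J'}$ are isometric, and take $A$ and $\epsilon_a$ as in (3). The form $A^*\lambda_{J'}^a-\epsilon_a\lambda_J^a$ is closed, and it is of the above type with
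$$v=\bigl(A^{\mathsf T}J_a'^{\mathsf T}-\epsilon_aJ_a^{\mathsf T}\bigr)w.$$
Since the direction of $x$ is arbitrary, (5) shows that $v$ vanishes on an interval. The values of $w$ on any interval span $\mathbb R^m$. Therefore
$$A^{\mathsf T}J_a'^{\mathsf T}=\epsilon_aJ_a^{\mathsf T}\quad\text{on }\mathbb R^m,\qquad a=1,\dots,r.$$
For $a=1$ this says that $A^{\mathsf T}=\epsilon_1\mathrm{Id}$ on $\mathbb R^m$. It follows that $J'_a=\epsilon_1\epsilon_aJ_a$ for all $a$. $\square$

**4.2 End of the proof of Proposition 3.2.2.** The metrics are analytic and complete, and $M$ is simply connected. An isometry between connected open subsets would thus extend to a global isometry. So it suffices to show that the mean value of $\operatorname{scal}^2$ is strictly monotone in $t$.

For a unit quaternion $c$, let $P_c$ be the orthogonal projection onto $\mathbb Rc$. Put $h_c=\langle x,c\rangle$ and $e_c=|d(h_c\sigma)|^2$ on $S^3$. The form $d\sigma$ has norm $2$ and is orthogonal to $dh_c\wedge\sigma$. Hence
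$$e_c=\bigl(1-h_c^2-\langle xi,c\rangle^2\bigr)+4h_c^2=1+\langle S_cx,x\rangle,\qquad S_c=3P_c-P_{ci}.$$
By (2),
$$\operatorname{scal}(g_{\lambda_t})=12-\tfrac12(s_1e_1+s_2e_{u_t}).$$
The functions $e_c$ are left translates of one another, so the means of $e_c$ and $e_c^2$ do not depend on $c$. Thus only the term $\frac12s_1s_2e_1e_{u_t}$ of $\operatorname{scal}^2$ can have a mean which depends on $t$.

For symmetric $S,S'$, the mean of $\langle Sx,x\rangle\langle S'x,x\rangle$ over $S^3$ is $(\operatorname{tr}S\operatorname{tr}S'+2\operatorname{tr}SS')/24$. In our case $\operatorname{tr}S_c=2$, and
$$\operatorname{tr}(S_1S_{u_t})=9\langle1,u_t\rangle^2-3\langle1,u_ti\rangle^2-3\langle i,u_t\rangle^2+\langle i,u_ti\rangle^2=-6\cos^2t.$$
The mean of $s_1s_2$ over the second factor is $\frac16$. Consequently the mean of $\operatorname{scal}^2$ equals $\text{const}-\frac1{24}\cos^2t$, which is strictly increasing on $[0,\pi/2]$. $\square$

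## §5 The dimensions six and seven are optimal for the method

The following is the precise form of Theorem C.

**5.1 Theorem.** *Let $M$ be a closed simply connected manifold of dimension at most five, the sphere $S^6$, or a ball of dimension at most seven. Let $g_0$ be any metric on $M$, and let $T$ be any torus acting effectively by isometries. Suppose that $\lambda_t$, $t\in[0,1]$, is an $L^2$-continuous path of admissible forms such that each pair $\lambda_0,\lambda_t$ satisfies $(*)$. Then for each $t$ there is a single $T$-equivariant isometry $F$ of $g_0$ with $\lambda_t=F^*\lambda_0$. In particular, $g_{\lambda_t}=F^*g_{\lambda_0}$.*

We first determine which groups can occur.

**5.2 Lemma.** *Let a compact connected Lie group $G$ act smoothly and effectively on a manifold $M$ as in 5.1, and let $T\subset G$ be a central torus of dimension at least two. Then $G/T$ is trivial, a circle, or $\mathrm{SO}(3)$.*

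*Proof.* An isometry of a ball which fixes the boundary pointwise is the identity. In the case of a ball, $G$ therefore acts effectively on the boundary sphere, whose dimension must then be at least two. So we may assume that $M$ is closed.

*The rank of $G$ is at most three.* On $S^6$, a maximal torus has a fixed point since $\chi(S^6)\neq0$, and it acts faithfully on the tangent space there. This gives the bound.

Now suppose that $T^4$ acts effectively on $M$, with $\dim M\le5$. The principal orbits are free, so there are three possibilities. Either $M$ is a torus, or $M$ fibres over a circle, or $M$ is the union of two disc bundles over tori of dimension at least three, glued along $T^4$. In the last case the Mayer–Vietoris sequence gives $b_1(M)\ge3+3-4>0$. Each case contradicts simple connectivity.

Thus $G/T$ has rank at most one, and it remains to exclude $G/T\cong\mathrm{SU}(2)$. In that case $\dim T=2$. The commutator subgroup of $G$ covers $G/T$, so it maps isomorphically onto it, and $G=T\times\mathrm{SU}(2)$.

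*This group does not act effectively on any closed simply connected manifold of dimension at most five.* A principal isotropy group of an effective action contains no nontrivial central element. But every circle in $G$ contains one: either it lies in $T$, or it contains an element $(\tau,-1)$. So the principal isotropy group is finite. A manifold of dimension at most five would then be a finite quotient of $G$, and would have infinite fundamental group.

*Nor does it act effectively on $S^6$.* Let $N$ be a component of the nonempty fixed point set of $T$. Then $N$ is $G$-invariant and has even codimension at least four.

If $N$ is a point, then $G$ acts effectively on the unit sphere $S^5$ of the tangent space there, which we have just excluded.

If $N$ is a surface, then the stabilizer in $\mathrm{SU}(2)$ of each of its points contains a circle, and hence contains $-1$. So $-1$ fixes $N$ pointwise. On a normal space $\mathbb R^4$ it commutes with $T$. There $T$ acts as a maximal torus of $\mathrm{SO}(4)$, which is its own centralizer in $\mathrm O(4)$. Hence some element $(\tau,-1)$ fixes a point and has trivial differential at that point. This element acts trivially, a contradiction. $\square$

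The next lemma follows from the results on polarizations in [LMP] and [KW]. We give the argument in the case needed. It fails for $\mathrm{SU}(2)$ acting on $\mathbb H$, and this failure is exactly what Example 3.2 uses.

**5.3 Lemma.** *Let $K$ be trivial, a circle, or $\mathrm{SO}(3)$, and let $V$ be a finite-dimensional real representation of $K$. Let $v_t\in\operatorname{Hom}(\mathbb R^r,V)$ be a continuous path with $v_t(\mu)\in Kv_0(\mu)$ for all $t$ and all $\mu\in\mathbb Z^r$. Then $v_t\in Kv_0$ for all $t$.*

*Proof.* Let $L$ be the complexification of $K$. The *null cone* of a representation of $L$ is the common zero set of its homogeneous invariants of positive degree.

We claim that each linear subspace $W$ of the null cone of $V_{\mathbb C}$ is contracted to $0$ by a single one-parameter subgroup of $L$. If $L$ is trivial, then $W=0$. If $L=\mathbb C^*$, the null cone is the union of two subspaces, the sums of the positive and of the negative weight spaces. So $W$ lies in one of them.

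Let $L=\mathrm{PGL}_2(\mathbb C)$. Then $V_{\mathbb C}$ is a sum of spaces of binary forms of even degrees $2j$. For $\zeta\in\mathbb CP^1$, let $V_\zeta$ be the subspace of vectors each of whose components of degree $2j$ vanishes to order greater than $j$ at $\zeta$. Each $V_\zeta$ is contracted by a one-parameter subgroup. By the Hilbert–Mumford criterion, the null cone is the union of the $V_\zeta$.

If $W\ne0$, choose a summand to which $W$ projects nontrivially. For this summand $j\ge1$. The image of $W$ is a linear system on $\mathbb CP^1$ with a finite set $\Sigma$ of base points. By Bertini's theorem, its general member has no multiple zero outside $\Sigma$. So a general vector of $W$ lies in $\bigcup_{\zeta\in\Sigma}V_\zeta$. Since $W$ is irreducible, it lies in a single $V_\zeta$. This proves the claim.

Now consider on $\operatorname{Hom}(\mathbb C^r,V_{\mathbb C})$ the $L$-invariant polynomials
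$$v\mapsto P(v(\mu)),\tag{6}$$
where $\mu\in\mathbb Z^r$ and $P$ is a homogeneous invariant of positive degree on $V_{\mathbb C}$. Suppose that they all vanish at $v$. As $\mathbb Z^r$ is Zariski dense, $v(\mathbb C^r)$ lies in the null cone of $V_{\mathbb C}$. By the claim, $v$ lies in the null cone of $\operatorname{Hom}(\mathbb C^r,V_{\mathbb C})$.

Thus the polynomials (6) define this null cone. By Hilbert's theorem (see [KW]), the whole ring of invariants is then integral over the algebra which they generate.

By hypothesis, the polynomials (6) are constant along $v_t$. Every invariant therefore takes only finitely many values along $v_t$, and so is constant. Invariant polynomials separate the orbits of a compact group on a real representation. Hence $v_t\in Kv_0$. $\square$

**5.4 Proof of Theorem 5.1.** For $r=1$ the assertion is $(*)$ with $\mu=1$. So let $r\ge2$.

Let $\widetilde G$ be the centralizer of $T$ in $\operatorname{Isom}(M,g_0)$. It is a compact Lie group; let $G$ be its identity component. The group $\widetilde G$ acts orthogonally on the $L^2$-completion $\mathcal A$ of the space of basic $1$-forms, and $T$ acts trivially. By Lemma 5.2, the group $K=G/T$ is trivial, a circle, or $\mathrm{SO}(3)$.

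By $(*)$, for each $\mu\in\mathbb Z^r$ the path $\lambda_t(\mu)$ stays in one $\widetilde G$-orbit. This orbit is a finite disjoint union of compact $K$-orbits. By continuity, $\lambda_t(\mu)\in K\lambda_0(\mu)$ for all $t$.

By the Peter–Weyl theorem, there are finite-dimensional $K$-invariant subspaces $V_1\subset V_2\subset\cdots$ with dense union in $\mathcal A$. Let $\pi_\nu$ be the orthogonal projection onto $V_\nu$, and fix $t$. By Lemma 5.3, each of the sets
$$\{\kappa\in K:\ \kappa\,\pi_\nu\lambda_0^a=\pi_\nu\lambda_t^a\ \text{ for all }a\}$$
is nonempty. These sets are compact and decrease with $\nu$, so they have a common element $\kappa$. This element satisfies $\kappa\lambda_0=\lambda_t$, as required. $\square$
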